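\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Definition}{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}

\title{Small topological cliques in graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(t,\eps)$ be the least integer such that every sufficiently large $n$-vertex graph with $n^{1+\eps}$ edges contains a subdivision of $K_t$ on at most $f(t,\eps)$ vertices. The study of this function goes back to Erd\H{o}s and to Kostochka and Pyber. We determine its asymptotics for every fixed $\eps\in(0,1)$. With $k=\lceil1/\eps\rceil$, it equals $(k-1)t^2/2+O(t)$ if $k$ is even and $(k-\frac12)t^2/2+O(t)$ if $k$ is odd.

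We also extend the Kostochka--Pyber theorem to hypergraphs. Every large $r$-uniform hypergraph with $n^{r-1+\eps}$ edges contains a subdivision of any given graph by tight paths of length $O(1/\eps)$, and this order is best possible.
\end{abstract}

\section{Introduction}

\subsection{The problem of Erd\H{o}s, Kostochka and Pyber}

A \emph{subdivision} of a graph $F$ is obtained by replacing its edges with internally disjoint paths. A linear number of edges forces a subdivision of $K_t$, but graphs of large girth show that this subdivision may have to be large. In 1971 Erd\H{o}s \cite{E} asked whether $n^{1+\eps}$ edges force a non-planar subgraph whose order is bounded in terms of $\eps$.

For $0<\eps<1$, let $f(t,\eps)$ be the least $m$ such that, for all large $n$, every $n$-vertex graph with at least $n^{1+\eps}$ edges contains a subdivision of $K_t$ on at most $m$ vertices. Kostochka and Pyber \cite{KP} answered the question of Erd\H{o}s by proving that $f(t,\eps)=O(t^2\log t/\eps)$. Jiang \cite{Ji} removed the logarithm, which gives the right order of magnitude, and Jiang and Seiver \cite{JS} treated subdivisions with prescribed path lengths.

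The best upper bound comes from the work on Tur\'an numbers of subdivisions by Conlon and Lee \cite{CL}, Conlon, Janzer and Lee \cite{CJL}, and Janzer \cite{J1}. For a positive integer $k$, write $k^*$ for the least even integer that is at least $k$. Janzer \cite{J1} proved that if $k$ is even, then the subdivision of $K_t$ with all paths of length $k$ has Tur\'an number $O(n^{1+1/k-\eta})$ for some $\eta>0$. Together with the usual random lower bound, this gives
\begin{equation}\label{eq:known}
\Bigl(\frac1\eps-1\Bigr)\frac{t^2}2-O_\eps(t)\le f(t,\eps)\le\bigl(\lceil1/\eps\rceil^*-1\bigr)\frac{t^2}2+O(t).
\end{equation}
The two coefficients agree only when $1/\eps$ is an even integer. When $\eps$ is slightly below $1/2$, they differ by a factor of almost $3$.

\subsection{Our results}

We close this gap for every $\eps$. In general neither side of \eqref{eq:known} is the truth.

\begin{thm}\label{thm:clique}
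Let $0<\eps<1$ and $k=\lceil1/\eps\rceil$. Then
\[
f(t,\eps)=\begin{cases}(k-1)\,t^2/2+O_\eps(t)&\text{if $k$ is even,}\\[2pt](k-\frac12)\,t^2/2+O_\eps(t)&\text{if $k$ is odd.}\end{cases}
\]
\end{thm}

For example, $f(t,\eps)=\frac54t^2+O_\eps(t)$ for all $\eps\in[1/3,1/2)$. The term $\frac12$ comes from the maximum cut of $K_t$, as the next theorem shows. Let $\mc(F)$ be the number of edges in a largest cut of $F$. Let $s(F,\eps)$ be the least $m$ such that, for all large $n$, every $n$-vertex graph with at least $n^{1+\eps}$ edges contains a subdivision of $F$ with at most $m$ edges.

\begin{thm}\label{thm:general}
Let $F$ be a graph, $0<\eps<1$ and $k=\lceil1/\eps\rceil$. Put $s_0=k\,\mc(F)+k^*(e(F)-\mc(F))$. Then
\[
s_0-\frac{2v(F)}{1-(k-1)\eps}\le s(F,\eps)\le s_0.
\]
\end{thm}

Theorem \ref{thm:clique} follows, because $f(t,\eps)=s(K_t,\eps)-\binom t2+t$ and $\mc(K_t)=\lfloor t^2/4\rfloor$. For even $k$, the upper bound in Theorem \ref{thm:general} is already a consequence of Janzer's theorem. Our proof handles both parities together. It finds one of the following graphs.

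\begin{Definition}
A \emph{$(j,t)$-clique} is a subdivision of $K_{2t}$ whose branch vertices can be split into two sets of size $t$ so that the paths between the two sets have length $j$ and all other paths have length $j^*$.
\end{Definition}

We use the regularization lemma of Erd\H{o}s and Simonovits in the following form.

\begin{lem}[\cite{JS}]\label{lem:regular}
For every $0<\alpha<1$ there is a constant $K_0$ such that the following holds for large $n$. Every $n$-vertex graph with at least $n^{1+\alpha}$ edges has a subgraph $G'$ on $m\ge n^{(\alpha-\alpha^2)/(2+2\alpha)}$ vertices with $e(G')\ge\frac25m^{1+\alpha}$ and $\Delta(G')\le K_0\,\delta(G')$.
\end{lem}

Apply this lemma with $\alpha=1/k$, and then take a spanning bipartite subgraph in which every vertex keeps at least half of its degree. This reduces the upper bound to the next statement.

\begin{thm}\label{thm:regular}
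Let $k,t\ge2$, $K\ge1$ and $c>0$, and let $n$ be sufficiently large. Let $G$ be an $n$-vertex bipartite graph with minimum degree $\delta\ge cn^{1/k}$ and maximum degree $\Delta\le K\delta$. Then $G$ contains a $(j,t)$-clique for some $2\le j\le k$.
\end{thm}

Indeed, take $t\ge v(F)$ and place the two sides of a maximum cut of $F$ in the two sets of branch vertices. The resulting subdivision of $F$ has at most $s_0$ edges.

\subsection{Tight subdivisions and Conlon's conjecture}

In an $r$-uniform hypergraph, or \emph{$r$-graph}, a \emph{tight path} of length $\ell$ is a sequence of $\ell+r-1$ distinct vertices in which every $r$ consecutive vertices form an edge. Its \emph{ends} are the sets formed by its first $r-1$ and its last $r-1$ vertices, and its other vertices are \emph{internal}. The tight cycle $C^r_\ell$ is defined in the same way from a cyclic sequence of $\ell$ vertices.

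Sudakov and Tomon \cite{ST} showed that $n^{r-1+o(1)}$ edges force a tight cycle, and Letzter \cite{L} improved this to $O(n^{r-1}\log^5n)$. Their cycles have unbounded length. For bounded length the main question is the following; see \cite{ST,L,F}.

\begin{conj}[Conlon]\label{conj:Conlon}
For each $r\ge3$ there is a constant $C$ such that $\ex(n,C^r_\ell)=O(n^{r-1+C/\ell})$ whenever $\ell>r$ is divisible by $r$.
\end{conj}

Tomon \cite{T} found cycles of a more flexible kind, called face cycles, of length $O(\eps^{-1}\log\eps^{-1})$ in $r$-graphs with $n^{r-1+\eps}$ edges. We do not prove Conjecture \ref{conj:Conlon}, but we obtain the bound that it predicts for subdivisions.

\begin{Definition}
A \emph{tight subdivision} of a graph $F$ consists of pairwise disjoint $(r-1)$-sets $S_u$, one for each $u\in V(F)$, and a tight path with ends $S_u$ and $S_v$ for each $uv\in E(F)$. The internal vertices of each path lie on no other path and in no set $S_w$.
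\end{Definition}

\begin{thm}\label{thm:hyper}
Let $r\ge2$ and $0<\eps<1$, and let $k\ge10r^2/\eps$ be a multiple of $r$. Let $F$ be a graph with a proper colouring $\gamma:V(F)\to\{1,\dots,\chi\}$. For large $n$, every $n$-vertex $r$-graph with at least $n^{r-1+\eps}$ edges contains a tight subdivision of $F$ in which the path replacing $uv$ has length $k|\gamma(u)-\gamma(v)|$.
\end{thm}

The order $1/\eps$ cannot be improved when $F$ contains a cycle. A tight subdivision of a cycle has equally many vertices and edges, say $m$, and the deletion method gives $r$-graphs with $\Omega(n^{r-1+(r-1)/(m-1)})$ edges that avoid all such subdivisions. Applying Theorem \ref{thm:hyper} to a bipartite graph gives the following analogue of the Kostochka--Pyber theorem.

\begin{cor}
Let $K_t'$ be obtained from $K_t$ by subdividing every edge once. For large $n$, every $n$-vertex $r$-graph with at least $n^{r-1+\eps}$ edges contains a tight subdivision of $K_t'$ on $O(r^2t^2/\eps)$ vertices.
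\end{cor}

Section 2 collects three elementary lemmas. We prove Theorem \ref{thm:regular} in Section 3, the lower bound of Theorem \ref{thm:general} in Section 4, and Theorem \ref{thm:hyper} in Section 5. Section 6 lists what remains open.

\section{Notation and preliminaries}

We write $[m]=\{1,\dots,m\}$. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed. For a graph $G$ with adjacency matrix $A$, the entry $A^j(x,y)$ counts the walks of length $j$ from $x$ to $y$. The number of closed walks of length $2j$ is
\[
h_j=\sum_{x,y}A^j(x,y)^2.
\]
A uniformly random closed walk $(v_0,\dots,v_{2j-1})$ has a distribution that is invariant under rotations and reflections.

Bounds of the following kind were introduced by Janzer \cite{J2}.

\begin{lem}\label{lem:degenerate}
Let $j\ge2$. In a bipartite graph with maximum degree $\Delta$, at most $2j^2\Delta h_{j-1}$ closed walks of length $2j$ have a repeated vertex.
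\end{lem}

\begin{proof}
Two equal vertices occupy positions that differ by $2i$ for some $1\le i\le j-1$. For a fixed pair of such positions there are $\sum_vA^{2i}(v,v)A^{2j-2i}(v,v)$ walks. By the spectral theorem, $i\mapsto A^{2i}(v,v)$ is the moment sequence of a measure on $[0,\infty)$, so it is log-convex. Hence the sum is at most $\sum_vA^2(v,v)A^{2j-2}(v,v)\le\Delta h_{j-1}$. There are fewer than $2j^2$ pairs of positions.
\end{proof}

The remaining two lemmas are used in Section 5. For finitely supported random variables $X$ and $Y$, let $p(X\mid Y)$ be the random variable that equals $\PP(X=x\mid Y=y)$ on the event $\{X=x,Y=y\}$.

\begin{lem}\label{lem:pointwise}
Let $M>1$, and suppose that $X$ takes at most $R$ values. Each of the following inequalities fails with probability at most $1/M$:
\[
p(X\mid Y)\le M\,p(X\mid Y,Z),\qquad p(X\mid Y)\ge\frac1{MR}.
\]
\end{lem}

\begin{proof}
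The expectation of $p(X\mid Y)/p(X\mid Y,Z)$ is at most $\sum_{x,y,z}\PP(Y=y,Z=z)\PP(X=x\mid Y=y)=1$. Likewise, the expectation of $1/p(X\mid Y)$ is at most $R$. Apply Markov's inequality.
\end{proof}

\begin{lem}\label{lem:box}
Let $X_1,\dots,X_\chi$ be conditionally independent given $W$, and let $\mathcal E$ be a set with $\PP((W,X_1,\dots,X_\chi)\in\mathcal E)\ge\beta$. Given $W$, take $t$ independent copies $X_i^1,\dots,X_i^t$ of each $X_i$. Then, with probability at least $\beta^{t^\chi}$, we have $(W,X_1^{a_1},\dots,X_\chi^{a_\chi})\in\mathcal E$ for all $a_1,\dots,a_\chi\in[t]$.
\end{lem}

\begin{proof}
Replace the variables by their $t$ copies one at a time. By Jensen's inequality, each replacement turns a probability $\beta'$ into a probability of at least $(\beta')^t$.
\end{proof}

\section{Proof of Theorem \ref{thm:regular}}

\subsection{Overall structure of the proof}

Throughout this section $G,k,t,K,c$ are as in Theorem \ref{thm:regular}. As in \cite{CL,CJL,J1}, we distinguish between heavy pairs of vertices, which are joined by many paths, and light paths, whose ends are joined by few. We make the distinction for the whole graph at once, by comparing consecutive terms of the sequence $h_1,\dots,h_k$. Set
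\[
M=4t^2k,\qquad L=8t^2k^2M^2(M+2).
\]
Note that a $(j,t)$-clique with $j\le k$ has fewer than $M$ vertices.

\begin{lem}\label{lem:heavy}
If $h_j\ge L\Delta h_{j-1}$ for some $2\le j\le k$, then $G$ contains a $(j,t)$-clique.
\end{lem}

\begin{lem}\label{lem:light}
If $h_j\le L^kn\Delta^j$ for all $1\le j\le k$, then $G$ contains a $(k,t)$-clique.
\end{lem}

\noindent\textbf{Proof of Theorem \ref{thm:regular}:} We have $h_1\le n\Delta$. So if the hypothesis of Lemma \ref{lem:heavy} fails for every $j$, then the hypothesis of Lemma \ref{lem:light} holds. \qed

\subsection{Building a clique from heavy pairs}

Fix $j$ as in Lemma \ref{lem:heavy}.

\begin{Definition}
A pair $(x,y)$ is \emph{heavy} if $x$ and $y$ are joined by $M$ internally disjoint paths of length $j$. A pair $(x,z)$ is \emph{semi-heavy} if $x$ has at least $M$ neighbours $u$ such that $(u,z)$ is heavy.
\end{Definition}

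We use the following experiment. Choose $(x,y)$ with probability $A^j(x,y)^2/h_j$, and then choose walks $Q_0,Q_1,\dots$ of length $j$ from $x$ to $y$ uniformly and independently. For $a\ne b$, let $Q_aQ_b^{-1}$ be the closed walk that follows $Q_a$ and returns along $Q_b$. This closed walk is uniformly distributed. By Lemma \ref{lem:degenerate}, it fails to be a cycle with probability at most $2k^2/L$. Put $\mu=2k^2M^2/L$.

\begin{lem}\label{lem:antipodal}
In a uniformly random closed walk of length $2j$, the vertices in two given positions at cyclic distance $j$ fail to be heavy with probability at most $\mu$. The vertices in two given positions at cyclic distance $j-1$ fail to be semi-heavy with probability at most $(M+1)\mu$.
\end{lem}

\begin{proof}
With probability at least $1-\mu$, any two of $Q_1,\dots,Q_M$ form a cycle, and then $(x,y)$ is heavy. By symmetry, this proves the first statement.

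For the second, let $z$ be the vertex that precedes $y$ on $Q_0$, and let $u_a$ be the vertex that follows $x$ on $Q_a$. In $Q_aQ_0^{-1}$ the vertices $x,u_a,z$ occupy positions $0,1,j+1$. By the first statement, all the pairs $(u_a,z)$ with $a\in[M]$ are heavy, except with probability at most $M\mu$. The vertices $u_1,\dots,u_M$ are distinct, except with probability at most $\mu$. When both events hold, $(x,z)$ is semi-heavy. Symmetry again completes the proof.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:heavy}:} Write $Q_a(i)$ for the vertex reached after $i$ steps of $Q_a$, and set
\[
z_a=Q_a(\lfloor j/2\rfloor)\quad\text{for }1\le a\le t,\qquad z_a=Q_a(\lceil j/2\rceil)\quad\text{for }t<a\le2t.
\]
Consider the positions of $z_a$ and $z_b$ in $Q_aQ_b^{-1}$. If $j$ is even, or if exactly one of $a,b$ is at most $t$, they are at cyclic distance $j$. Otherwise they are at cyclic distance $j-1$.

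We have $\binom{2t}2(M+2)\mu<1$. By Lemma \ref{lem:antipodal}, there is therefore an outcome in which $z_1,\dots,z_{2t}$ are distinct, all pairs of the first kind are heavy, and all pairs of the second kind are semi-heavy.

Now join the pairs one at a time. At each stage fewer than $M$ vertices have been used, counting the branch vertices. A heavy pair can thus be joined by a path of length $j$ whose internal vertices are unused. For a semi-heavy pair $(z_a,z_b)$, first choose an unused neighbour $u$ of $z_a$ with $(u,z_b)$ heavy, and then join $u$ to $z_b$ in the same way. This gives a path of length $j+1=j^*$, since $j$ is odd in this case. The result is a $(j,t)$-clique. \qed

\subsection{Building a clique from light walks}

Assume the hypothesis of Lemma \ref{lem:light}. The largest eigenvalue of $A$ is at least $\delta$, so $\delta^{2k}\le h_k\le L^kn\Delta^k$. Hence
\begin{equation}\label{eq:degree}
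c^kn\le\delta^k\le\Delta^k=O(n).
\end{equation}

\begin{Definition}
Let $\Lambda\ge1$ and $\ell\in\{k,k+1\}$. A walk of length $\ell$ is \emph{$\Lambda$-light} if $A^j(x,y)\le\Lambda$ whenever it has a subwalk of length $j\in[k]$ with ends $x$ and $y$. A pair of vertices is \emph{$(\ell,\Lambda)$-good} if it is joined by at least $\delta^{\ell-k}/\Lambda$ walks of length $\ell$ that are $\Lambda$-light.
\end{Definition}

Both properties persist when $\Lambda$ is increased. We record two estimates. First, for $\ell\in\{k,k+1\}$,
\begin{equation}\label{eq:cap}
\text{any two vertices are joined by at most $\Lambda\Delta^{\ell-k}$ walks of length $\ell$ that are $\Lambda$-light.}
\end{equation}
Second, at most $h_j/\Lambda$ walks of length $j$ have ends $x,y$ with $A^j(x,y)>\Lambda$. Summing over the length and the position of such a subwalk, we find that
\begin{equation}\label{eq:nonlight}
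\text{at most $C_1n\delta^\ell/\Lambda$ walks of length $\ell$ are not $\Lambda$-light,}
\end{equation}
where $C_1=(k+1)^2L^kK^{k+1}$.

The next lemma is a local density argument in the spirit of Conlon and Lee \cite{CL}. Call a tuple of vertices \emph{$\Lambda$-complete} if any two of its entries form a $(k^*,\Lambda)$-good pair. Repeated entries are allowed for the moment.

\begin{lem}\label{lem:local}
For all $\sigma>0$ and $s\ge2$ there are constants $\Lambda,\kappa>0$ such that every set $U$ of at least $\sigma n$ vertices contains at least $\kappa n^s$ tuples of length $s$ that are $\Lambda$-complete.
\end{lem}

\begin{proof}
Let $s=2$ first. Since $k^*$ is even, the Cauchy--Schwarz inequality shows that the number of walks of length $k^*$ with both ends in $U$ is
\[
\|A^{k^*/2}\mathbf 1_U\|_2^2\ge\frac{(|U|\delta^{k^*/2})^2}n\ge\sigma^2n\delta^{k^*}.
\]
Take $\Lambda\ge\max\{1,2C_1/\sigma^2,4/(\sigma^2c^k)\}$. By \eqref{eq:nonlight} and \eqref{eq:degree}, at least $\frac12\sigma^2c^kn^2\delta^{k^*-k}$ of these walks are $\Lambda$-light. Pairs that are not $(k^*,\Lambda)$-good account for at most half of this number. By \eqref{eq:cap}, there are at least $\sigma^2c^kn^2/(4K\Lambda)$ good ordered pairs in $U$.

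For $s>2$, let $\kappa_0$ be the constant just obtained. At least $\kappa_0n/2$ vertices of $U$ have at least $\kappa_0n/2$ good partners in $U$. Apply the induction hypothesis to each of these sets of partners, and take the larger of the two values of $\Lambda$.
\end{proof}

For $1\le a<b\le2t$, put $\ell_{ab}=k$ if $a\le t<b$, and $\ell_{ab}=k^*$ otherwise.

\begin{lem}\label{lem:tuples}
There are constants $\Lambda,\kappa>0$ such that at least $\kappa n^{2t}$ tuples $(z_1,\dots,z_{2t})$ have the property that $(z_a,z_b)$ is $(\ell_{ab},\Lambda)$-good for all $a<b$.
\end{lem}

\begin{proof}
If $k$ is even, apply Lemma \ref{lem:local} to $V(G)$. Suppose that $k$ is odd. Put $\Lambda_0=2C_1$, and let $\Gamma(x)$ be the set of all $y$ such that $(x,y)$ is $(k,\Lambda_0)$-good. By \eqref{eq:nonlight}, at least $n\delta^k/2$ walks of length $k$ are $\Lambda_0$-light. By \eqref{eq:degree} and \eqref{eq:cap}, it follows that $\sum_x|\Gamma(x)|\ge\sigma n^2$, where $\sigma=c^k/(2\Lambda_0)$.

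At least $\sigma n/2$ vertices $x$ therefore satisfy $|\Gamma(x)|\ge\sigma n/2$. Lemma \ref{lem:local} gives constants $\Lambda_1,\kappa_1$ such that each of these sets $\Gamma(x)$ contains at least $\kappa_1n^t$ tuples of length $t$ that are $\Lambda_1$-complete. By averaging, at least $\sigma\kappa_1n^t/4$ such tuples $Y$ lie in $\Gamma(x)$ for at least $\sigma\kappa_1n/4$ vertices $x$. For each such $Y$, apply Lemma \ref{lem:local} to the set of these vertices $x$. It contains at least $\kappa_2n^t$ tuples $X$ of length $t$ that are $\Lambda_2$-complete. The tuples $(X,Y)$ have the required property with $\Lambda=\max\{\Lambda_0,\Lambda_1,\Lambda_2\}$.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:light}:} Let $\Lambda$ be given by Lemma \ref{lem:tuples}. A \emph{system} is a tuple $(z_1,\dots,z_{2t})$ together with a $\Lambda$-light walk $W_{ab}$ of length $\ell_{ab}$ between $z_a$ and $z_b$ for each pair $\{a,b\}$. Let $q=\sum_{a<b}(\ell_{ab}-k)$. By Lemma \ref{lem:tuples}, there are $\Omega(n^{2t}\delta^q)$ systems.

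Suppose that a system is not a $(k,t)$-clique. Then there is an ordered pair $(a,b)$ such that some step of $W_{ab}$, traversed from $z_a$, lands either on an earlier vertex of $W_{ab}$ or on a vertex of a walk $W_{a'b'}$ with $b\notin\{a',b'\}$.

To count these systems, first choose the vertices $z_i$ with $i\ne b$, and the walks between them. Next choose $W_{ab}$, which determines $z_b$. One of its steps has only $O(1)$ options, so there are $O(\Delta^{\ell_{ab}-1})$ choices. Finally choose the other walks at $z_b$. Applying \eqref{eq:cap} to all walks other than $W_{ab}$, we obtain the bound
\[
O\bigl(n^{2t-1}\cdot\Delta^{\ell_{ab}-1}\cdot\Delta^{q-(\ell_{ab}-k)}\bigr)=O\bigl(n^{2t-1}\Delta^{k-1+q}\bigr).
\]
By \eqref{eq:degree}, this is $O(n^{2t}\delta^{q-1})=o(n^{2t}\delta^q)$. Hence some system is a $(k,t)$-clique. \qed

\section{The lower bound}

\noindent\textbf{Proof of the lower bound in Theorem \ref{thm:general}:} Fix $\alpha$ with $\eps<\alpha<1/(k-1)$. Take a random bipartite graph with parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ and with edge probability $n^{\alpha-1}$. The expected number of subgraphs $J$ with
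\[
1\le e(J)\le s_0\qquad\text{and}\qquad v(J)\le(1-\alpha)e(J)
\]
is $O(1)$. Delete an edge from each of them. For large $n$, some outcome gives a bipartite graph $G$ with at least $n^{1+\eps}$ edges and no such subgraph.

Consider a subdivision of $F$ in $G$ with at most $s_0$ edges, and let $\ell_e$ be the length of the path replacing $e$. Let $\tau_e\in\{k,k+1\}$ have the same parity as $\ell_e$. Since $G$ is bipartite, the edges $e$ with $\ell_e$ odd form a cut of $F$. Therefore $\sum_e\tau_e\ge s_0$.

Let $S$ be the set of edges $e$ with $\ell_e\le k-1$. For $e\notin S$ we have $\ell_e\ge\tau_e$. If $S$ is non-empty, the union $J$ of the corresponding paths has $\sum_{e\in S}\ell_e$ edges and at most $v(F)+\sum_{e\in S}(\ell_e-1)$ vertices. The inequality $v(J)>(1-\alpha)e(J)$ then gives
\[
\sum_{e\in S}(1-\alpha\ell_e)\le v(F).
\]
For every $\ell\le k-1$ we have
\[
k+1-\ell\le\frac{2(1-\alpha\ell)}{1-(k-1)\alpha}.
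\]
Indeed, equality holds at $\ell=k-1$, and the right side grows faster as $\ell$ decreases, because $(k+1)\alpha\ge1$. Combining these inequalities,
\[
\sum_e\ell_e\ge\sum_e\tau_e-\sum_{e\in S}(k+1-\ell_e)\ge s_0-\frac{2v(F)}{1-(k-1)\alpha}.
\]
Letting $\alpha$ decrease to $\eps$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:hyper}}

\subsection{Overall structure of the proof}

Tight paths present a difficulty that does not arise for graphs. Many tight paths with the same ends may all pass through one vertex, and a single vertex does not cut a tight path into two shorter ones. We therefore need a path on which \emph{every} internal vertex is hard to predict from the ends. A counting argument bounds the number of predictable vertices, and a Ramsey-type lemma lets us remove them altogether.

Put $d=n^{\eps/2}$. Pass to an $r$-partite subgraph, with parts $V_1,\dots,V_r$, that keeps at least an $r!/r^r$ fraction of the edges. While some $(r-1)$-set lies in at least one but fewer than $d$ edges, delete those edges. At most $dn^{r-1}$ edges are deleted. We are left with a non-empty edge set $E$ in which every $(r-1)$-subset of an edge lies in at least $d$ edges.

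Let $(v_i)_{i\in\mathbb Z}$ be the stationary random tight walk on $E$. Here $v_i$ lies in the part whose index is congruent to $i$ modulo $r$, and each set $\{v_i,\dots,v_{i+r-1}\}$ is a uniformly random edge. Write
\[
f_i=\{v_i,\dots,v_{i+r-2}\}.
\]
Given the past, $v_{i+r-1}$ is uniform among the vertices that extend $f_i$ to an edge. The past and the future are conditionally independent given $f_i$. The distribution is invariant under a shift by $r$, and the reversed walk is the same process with the parts in reverse order. Any fixed number of consecutive vertices are distinct with probability $1-O(1/d)$.

Set
\[
q=\lfloor4r/\eps\rfloor+1,\qquad h=qr,\qquad I=[(\chi+1)k].
\]
Note that $k\ge2h$.

\begin{lem}\label{lem:hidden}
There is a constant $\eta>0$ such that, for large $n$, the following holds with probability at least $\eta$. The vertices $v_1,\dots,v_{(\chi+1)k+r}$ are distinct, and for all $a,b\in I$ with $b-a\ge2h$,
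\begin{equation}\label{eq:spread}
p(v_m\mid f_a,f_b)\le d^{-1/3}\qquad\text{whenever }a+r-1\le m\le b-1.
\end{equation}
\end{lem}

\noindent\textbf{Proof of Theorem \ref{thm:hyper}:} For $1\le i<j\le\chi$, call the segment of the walk from $f_{ik}$ to $f_{jk}$ \emph{good} if its vertices are distinct and \eqref{eq:spread} holds with $a=ik$ and $b=jk$. Put $\beta=\eta/\chi^2$. Call a value of the pair $(f_{ik},f_{jk})$ \emph{rich} if, conditional on this value, the segment is good with probability at least $\beta$.

Condition on a rich value. For each internal position $m$ and each vertex $w$, the probability that the segment is good and $v_m=w$ is at most $d^{-1/3}$. Since $d^{-1/3}=o(\beta)$, we conclude the following.
\begin{itemize}
\item[$(*)$] A rich pair is joined by a tight path of length $(j-i)k$ whose internal vertices avoid any prescribed set of $O(1)$ vertices.
\end{itemize}

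Let $g_i=f_{ik+h}$ for $0\le i\le\chi$, and let $W=(g_0,\dots,g_\chi)$. Given $W$, the sets $X_i=f_{ik}$ with $i\in[\chi]$ are independent, and the distribution of $X_i$ depends only on $g_{i-1}$ and $g_i$. Let $\mathcal E$ be the event that
\begin{enumerate}
\item the sets $X_1,\dots,X_\chi$ are pairwise disjoint and all pairs $(X_i,X_j)$ with $i<j$ are rich;
\item for each $i$, every vertex $v_m$ of $X_i$ satisfies $p(v_m\mid g_{i-1},g_i)\le d^{-1/3}$.
\end{enumerate}
A given segment is good while its ends are not rich with probability at most $\beta$. So Lemma \ref{lem:hidden} gives $\PP(\mathcal E)\ge\eta-\binom\chi2\beta\ge\eta/2$.

Apply Lemma \ref{lem:box} with $t=v(F)$. With probability bounded away from zero, every transversal of the copies $X_i^a$ satisfies $\mathcal E$. Two copies of the same $X_i$ can intersect only in corresponding positions, since different positions lie in different parts. The probability that they intersect and satisfy condition 2 is therefore at most $rd^{-1/3}=o(1)$.

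Hence there is an outcome in which all the sets $X_i^a$ are pairwise disjoint and all pairs $(X_i^a,X_j^b)$ with $i<j$ are rich. Assign to each $u\in V(F)$ its own copy of $X_{\gamma(u)}$, and use $(*)$ to choose the paths one at a time. \qed

\subsection{Long monochromatic runs}

Let $Z_s=(v_{sr+1},\dots,v_{sr+r})$. Then $(Z_s)$ is a stationary Markov chain on $E$. An \emph{$m$-window} is a sequence $(Z_s,\dots,Z_{s+m-1})$. The induction below adapts the Gallai--Roy colouring argument for digraphs without long paths. Alon and Feldheim \cite{AF} proved a statement of this kind for independent random variables.

\begin{lem}\label{lem:runs}
For all positive integers $m,Q,R$ there is $\eta=\eta(m,Q,R,r)>0$ with the following property. For every colouring of $E^m$ with $Q$ colours, the $m$-windows starting at $s=0,\dots,R-1$ all have the same colour with probability at least $\eta$.
\end{lem}

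\begin{proof}
We use induction on $m$. For $m=1$, take a colour class $S$ with $|S|\ge|E|/Q$. While there is an $(r-1)$-set such that $S$ contains a positive fraction, smaller than $1/(2rQ)$, of the edges of $E$ through it, remove those edges from $S$. At most $|E|/(2Q)$ edges are removed. The walk starts in the remaining set with probability at least $1/(2Q)$, and each step keeps it there with probability at least $1/(2rQ)$. This proves the case $m=1$.

Now consider a colouring $\kappa$ of the $(m+1)$-windows. Let $Y_s$ be the $m$-window starting at $s$. Then $(Y_s)$ is a stationary Markov chain, and we may regard $\kappa$ as a colouring of its transitions. Put
\[
\eta'=\eta(m,(R+1)^Q,2,r),\qquad\tau=\frac{\eta'}{2Q}.
\]
For a state $y$, a colour $c$ and $0\le l\le R$, let $\pi_l(y,c)$ be the probability that the first $l$ transitions from $y$ all have colour $c$. Let $H_c(y)$ be the largest $l\le R$ such that $\pi_l(y,c)\ge\tau^l$. This exists because $\pi_0=1$. The vector $H(y)=(H_c(y))_c$ takes at most $(R+1)^Q$ values. By the induction hypothesis, $H(Y_0)=H(Y_1)$ with probability at least $\eta'$.

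If $H_c(y)=l<R$, then
\[
\tau^l\,\PP\bigl(\kappa(Y_0,Y_1)=c,\ H_c(Y_1)=l\mid Y_0=y\bigr)\le\pi_{l+1}(y,c)<\tau^{l+1}.
\]
So, with probability at most $Q\tau=\eta'/2$, the colour $c=\kappa(Y_0,Y_1)$ satisfies $H_c(Y_0)=H_c(Y_1)<R$. It follows that, with probability at least $\eta'/2$, some colour $c$ has $H_c(Y_0)=R$. The first $R$ transitions are therefore monochromatic with probability at least $\eta'\tau^R/2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:hidden}}

For $a<i<b$, define
\[
\phi(i,b)=p(v_{i+r-1}\mid f_i,f_b),\qquad\psi(i,a)=p(v_{i-1}\mid f_i,f_a).
\]
Call $i$ \emph{forward hidden} if $\phi(i,i+h)\le d^{-1/2}$, and \emph{backward hidden} if $\psi(i,i-h)\le d^{-1/2}$.

Let $M=\log n$. We apply Lemma \ref{lem:pointwise} only $O(1)$ times, so with probability $1-o(1)$ all the instances that we use hold together. Call this event $\mathcal R$, and include in it the event that $v_1,\dots,v_{(\chi+1)k+r}$ are distinct. By the Markov property, on $\mathcal R$ we have
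\begin{equation}\label{eq:mono}
\phi(i,b')\le M\,p(v_{i+r-1}\mid f_i,f_b,f_{b'})=M\phi(i,b)\qquad\text{for }i<b\le b',
\end{equation}
for all indices in the bounded range under consideration. The analogous inequality holds for $\psi$.

\medskip
\noindent\textbf{Claim 1.} On $\mathcal R$, for each $i\in[r]$, at least one of $i,i+r,\dots,i+(q-1)r$ is forward hidden, and at least one of them is backward hidden.

\medskip
\noindent\emph{Proof of Claim 1.} By reversing the walk, it suffices to prove the first assertion. Put $b=i+h$, and for $i\le j<b$ let
\[
\rho_j=\frac{p(f_b\mid f_{j+1})}{p(f_b\mid f_j)}.
\]
Lemma \ref{lem:pointwise} and the Markov property give $\rho_j\ge1/M$. Bayes' formula gives
\[
\phi(j,b)=p(v_{j+r-1}\mid f_j)\,\rho_j\le\rho_j/d.
\]
If $j$ is not forward hidden, then \eqref{eq:mono} yields $\phi(j,b)\ge d^{-1/2}/M$, and so $\rho_j\ge d^{1/2}/M$. If this happened for all $q$ of the listed indices, we would have
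\[
\frac{d^{q/2}}{M^h}\le\prod_{j=i}^{b-1}\rho_j=\frac1{p(f_b\mid f_i)}\le Mn^r=Md^{2r/\eps}.
\]
This is impossible for large $n$, since $q>4r/\eps$. \qed

\medskip
Colour each integer $s$ by recording which of the indices $sr+1,\dots,sr+r$ are forward hidden and which are backward hidden. There are at most $4^r$ colours. By stationarity, the colour is a fixed function of the window $(Z_{s-q},\dots,Z_{s+q+1})$. By Lemma \ref{lem:runs}, with probability bounded away from zero, $\mathcal R$ holds and all $s$ with $0\le s<(\chi+1)k/r$ have the same colour.

In that event, whether an index in $I$ is forward or backward hidden depends only on its residue modulo $r$. Claim 1 then shows that every index in $I$ is both forward and backward hidden.

It remains to verify \eqref{eq:spread}. Let $a,b,m$ be as there, and put $i=m-r+1$. If $i+h\le b$, then Lemma \ref{lem:pointwise}, the Markov property and \eqref{eq:mono} give
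\[
p(v_m\mid f_a,f_b)\le M\phi(i,b)\le M^2\phi(i,i+h)\le M^2d^{-1/2}.
\]
Otherwise $m+1-h>b+r-2h\ge a$, and in the same way
\[
p(v_m\mid f_a,f_b)\le M\psi(m+1,a)\le M^2\psi(m+1,m+1-h)\le M^2d^{-1/2}.
\]
Since $M^2d^{-1/2}\le d^{-1/3}$ for large $n$, this completes the proof. \qed

\section{Concluding remarks}

Theorem \ref{thm:general} is sharp only up to a term linear in $v(F)$. In particular, it does not give the best constant in the original question of Erd\H{o}s, where $F$ is $K_5$ or $K_{3,3}$ and $\eps\to0$. Determining the linear term in Theorem \ref{thm:clique} would require knowing how many of the paths can be made shorter than $k$ at the same time.

In Theorem \ref{thm:hyper} every path runs from a lower colour to a higher one, and its length is proportional to the difference of the colours. A tight cycle cannot be assembled from paths arranged in this way, so Conjecture \ref{conj:Conlon} does not follow. For the same reason, the theorem gives a tight subdivision of $K_t$ itself only on $O(r^2t^3/\eps)$ vertices. We do not know whether $O_r(t^2/\eps)$ vertices suffice, as they do for $K_t'$.

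\begin{thebibliography}{99}

\bibitem{AF} N. Alon and O. N. Feldheim, A note on general sliding window processes, \emph{Electron. Commun. Probab.} 19 (2014).

\bibitem{CJL} D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, \emph{Combinatorica} 41 (2021), 465--494.

\bibitem{CL} D. Conlon and J. Lee, On the extremal number of subdivisions, \emph{Int. Math. Res. Not.} (2021), 9122--9145.

\bibitem{E} P. Erd\H{o}s, Some unsolved problems in graph theory and combinatorial analysis, in \emph{Combinatorial Mathematics and its Applications}, Academic Press, 1971, 97--109.

\bibitem{F} C. Fang, On the Tur\'an numbers of tight cycles, arXiv:2612.45113.

\bibitem{J1} O. Janzer, The extremal number of longer subdivisions, \emph{Bull. London Math. Soc.} 53 (2021), 108--118.

\bibitem{J2} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023), 813--840.

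\bibitem{Ji} T. Jiang, Compact topological minors in graphs, \emph{J. Graph Theory} 67 (2011), 139--152.

\bibitem{JS} T. Jiang and R. Seiver, Tur\'an numbers of subdivided graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1238--1255.

\bibitem{KP} A. Kostochka and L. Pyber, Small topological complete subgraphs of ``dense'' graphs, \emph{Combinatorica} 8 (1988), 83--86.

\bibitem{L} S. Letzter, Hypergraphs with no tight cycles, \emph{Proc. Amer. Math. Soc.} 151 (2023), 455--462.

\bibitem{ST} B. Sudakov and I. Tomon, The extremal number of tight cycles, \emph{Int. Math. Res. Not.} (2022), 9663--9684.

\bibitem{T} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, \emph{Adv. Comb.} (2024).

\end{thebibliography}

\end{document}
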